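# Sections of arithmetic differential operators on perfectoid jet spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buium and Miller attached perfectoid spaces to smooth schemes over $W(k)$ and asked whether the maps induced by δ-characters and by the δ-period map have sections. We settle this for semi-abelian schemes of every dimension. A section exists exactly when the connected–étale sequence of the $p$-divisible group splits. Otherwise there is no section over any nonempty étale open, and we determine how large a Galois cover is needed to obtain one. We also prove a criterion for nonlinear δ-morphisms, which shows that the δ-period map has no étale-local section.

## 1. Introduction

Let $p$ be odd and let $k$ be an algebraically closed field of characteristic $p$. Put $R=W(k)$ and $K=R[1/p]$, and let $\mathbb K$ be the completion of $K(p^{1/p^\infty})$. Write $\phi$ for Frobenius lifts, $\delta x=(\phi x-x^p)/p$, and $J^nX$ for Buium's arithmetic jet spaces. A *δ-morphism* $X\to Y$ is a morphism $J^nX\to\widehat Y$. A *δ-character* of a group scheme $G$ is a homomorphism $J^nG\to\widehat{\mathbb G}_a$.

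### Previous results

Buium and Miller [BM] construct a functor $P^\infty$ from smooth quasi-projective $R$-schemes and δ-morphisms to perfectoid spaces over $\mathbb K$ with a relative Frobenius lift $\Phi$. They prove the following.

* The reduction of $P^\infty(X)$ is the perfect Greenberg transform $LX$ (Theorem 1.1).
* For the basic δ-character $\psi$ of $\mathbb G_m$ or of a supersingular elliptic curve, $P^\infty(\psi)$ has a unique section of the form $z\mapsto\exp(\sum a_n\phi^{-n}z)$. Such maps are called *cocharacters* (Theorems 1.3, 1.4).
* Let $E$ be ordinary with Serre–Tate parameter $q_E\ne1$. If $q_E\not\equiv1\bmod p^2$, or if $E$ is defined over $\mathbb Z_p$, then no cocharacter is a section (Theorem 1.4).
* For $\mathbb G_m$, the map $P^\infty([p])$ is a closed immersion (Theorem 1.2).

They suggest that there should be no section at all in the category of perfectoid spaces, both for $\psi$ (Remark 5.3, which can only apply to ordinary curves) and for the projectivized δ-period map $\tilde\wp$ (Remark 8.3). They also construct spaces $P^\sharp(E)$ and $P^Q(X)$ (Theorems 1.5, 1.6). They expect these to be the zero fibre of $P^\infty(\psi)$ and the pullback of a line under $P^\infty(\wp)$.

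Other work, building on [Bu1, BoS], concerns the module of δ-characters. Pandit and Saha [PS] show that for an abelian scheme of dimension $g$ it is freely generated by $g$ characters. Gurney–Pandit–Saha [GPS], Pandit [Pa] and Mishra–Saha [MS] identify the associated isocrystal and its rank in terms of crystalline cohomology. To my knowledge, the results of [BM] remain the best available on sections.

### New results

Let $G$ be a semi-abelian scheme over $R$ of relative dimension $g\geq1$, meaning an extension of an abelian scheme by a torus. Put
$$r(G)=\operatorname{rank}T_pG(k)-\operatorname{rank}T_pG(R).$$
Then $0\le r(G)\le g$, and $r(G)=0$ exactly when the connected–étale sequence of $G[p^\infty]$ splits over $R$ (see §4.1).

Put $\mathbf W=L\mathbb G_a$, and let $\mathcal E$ be the $p$-adic completion of the twisted Laurent polynomial ring $R[\phi^{\pm1}]$. A *fundamental system* is a tuple $\Psi=(\psi_1,\dots,\psi_g)$ of δ-characters that is a basis of the left $\mathcal E$-module $\operatorname{Hom}(LG,\mathbf W)$. Two fundamental systems differ by an automorphism of the target of
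$$P^\infty(\Psi):P^\infty(G)\longrightarrow P^\infty(\mathbb G_a^g).$$
A *section over $U$* of a map $Z'\to Z$ means a lift to $Z'$ of a given map $U\to Z$.

**Theorem A.** *Let $r=r(G)$.*

1. *Fundamental systems exist. Any $g$ generators of the $R[\phi]$-module of δ-characters form one, and so does each of the characters $\psi$ above. Fix a fundamental system $\Psi$.*
2. *If $r=0$, then $P^\infty(\Psi)$ has a unique $\Phi$-equivariant section sending $0$ to $0$. It is a cocharacter, with matrix coefficients.*
3. *If $r>0$, then $P^\infty(\Psi)$ has no section, equivariant or not, over any nonempty étale $U\to P^\infty(\mathbb G_a^g)$. More precisely, suppose it has a section over a pro-finite-étale $\Gamma$-torsor over such a $U$. Then a closed subgroup of the profinite group $\Gamma$ surjects onto $\mathbb Z_p^r$. This is sharp: there is a section over a $\mathbb Z_p^r$-torsor over all of $P^\infty(\mathbb G_a^g)$.*
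4. *The zero fibre $P^\sharp(G)$ is a closed perfectoid subgroup. It contains all torsion points of $G(R)$ and is functorial for all homomorphisms. Its reduction is a $\mathbb Z_p^r$-torsor over $(G_k)_{\rm perf}$, whose component group is $G(R)[p^\infty]$ modulo its maximal divisible subgroup.*
5. *$P^\infty([p])$ is a closed immersion if and only if $G(R)[p]=0$.*

An elliptic curve has $r=1$ if it is ordinary with $q_E\neq1$, and $r=0$ otherwise. So already for $g=1$, Theorem A removes the extra hypotheses of [BM, Theorem 1.4] and replaces cocharacters by arbitrary étale-local morphisms.

Next let $X,Y$ be smooth $R$-schemes of finite type and of the same relative dimension $d\ge1$. Let $f:\mathcal U\to\widehat Y$ be any morphism defined on an open $\mathcal U\subset J^nX$. It induces $Lf:\Omega\to LY$, where $\Omega\subset LX$ is the preimage of $\mathcal U$. It also induces a morphism $P^\infty(f)$ of perfectoid spaces (§2).

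At a geometric point $a\in\Omega(\kappa)$, the map $f$ has a linearization $D_a=\sum_{i=0}^n A_i\phi^i$, with $d\times d$ matrices $A_i$ (§5). Call $a$ *rigid* if $D_ay=0$ has no nonzero solution $y\in W(\kappa)^d$.

**Theorem B.** *Consider the following conditions.*

* *(a) Some rigid point maps to a generic point of $LY$.*
* *(b) $Lf$ has a section over a nonempty étale $LY$-scheme.*
* *(c) $P^\infty(f)$ has a section over a nonempty étale $U\to P^\infty(Y)$.*
* *(d) Some geometric point is rigid.*

*Then (a) $\Leftrightarrow$ (b) $\Rightarrow$ (c) $\Rightarrow$ (d).*

**Corollary C.** *The perfectoid projectivized δ-period map $P^\infty(\tilde\wp)$ has no section over any nonempty étale $U\to P^\infty(\mathbb P^1)$.*

The proofs use the following more formal sharpening of [BM, Theorem 1.1].

**Theorem D.** *There is a functor $P$ from perfect $k$-schemes to perfectoid spaces over $\mathbb K$ with $P^\infty=P\circ L$. It preserves fibre products, and reduction gives bijections*
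$$\operatorname{Hom}_\Phi(P(V'),P(V))\cong\operatorname{Hom}_k(V',V).$$
*Consequently $P^\infty$ extends to all $R$-schemes, and the two expectations of [BM] about $P^\sharp(E)$ and $P^Q(X)$ hold.*

## 2. Perfect schemes and perfectoid spaces

Throughout, $S$ denotes a perfect $k$-algebra and $\kappa$ an algebraically closed extension of $k$.

### 2.1. Greenberg transforms

For an $R$-scheme $X$, the functors $L_nX(S)=X(W_n(S))$ and $LX=\varprojlim L_nX$ are perfect schemes [Gr]. The transition maps are affine, and $L_1X=(X_k)_{\rm perf}$.

Suppose $X$ is smooth with $d$ étale coordinates. Their Teichmüller expansions $\sum p^j[x_j]$, where each $x_j$ is a $d$-tuple, give
$$LX=L_nX\times\prod_{j\ge n}\mathbb A^d_{\rm perf}\qquad(n\geq1).$$
For smooth $X$, a *ball* in $LX$ is a geometric fibre of some $LX\to L_nX$. It has the form $\operatorname{Spec}\kappa[x_j^{1/p^\infty}:j\ge n]$. A morphism from a ball to the perfection of a finite type scheme depends on only finitely many $x_j$.

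### 2.2. Proof of Theorem D

Put
$$\mathcal B_S=W(S)\widehat\otimes_R\mathbb K^\circ,\qquad P(\operatorname{Spec}S)=\operatorname{Spa}(\mathcal B_S[1/p],\mathcal B_S).$$
This is perfectoid, by [BM, Theorem 3.8] applied to $W(S)$. The automorphism $\Phi$ acts as $\phi$ on $W(S)$ and fixes the elements $p^{1/p^m}$.

For a perfectoid pair $(B,B^+)$ over $\mathbb K$, the universal property of Witt vectors gives
$$P(\operatorname{Spec}S)(B,B^+)=\operatorname{Hom}_R(W(S),B^+)=\operatorname{Hom}_k(S,B^+/p).\tag{1}$$
There is a surjective specialization map $P(\operatorname{Spec}S)\to\operatorname{Spec}S$, given by $x\mapsto\{s:|[s](x)|<1\}$. By (1), the preimage of $\operatorname{Spec}S[1/s]$ is $P(\operatorname{Spec}S[1/s])$. So $P$ extends by gluing to all perfect $k$-schemes.

By (1), $P$ preserves fibre products and inverse limits of affine schemes. It preserves closed immersions and finite étale covers, because $W(-)$ and completed base change preserve surjections and finite étale maps.

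**Comparison with [BM].** Let $A$ be a $p$-torsion-free δ-algebra over $R$, and put $S_A=(A/p)_{\rm perf}$. The completion of $\varinjlim_\phi A$ is $p$-torsion-free with reduction $S_A$. It therefore equals $W(S_A)$. This is the description of perfect δ-rings in [BhS, §2]; compare [BM, Remark 3.16].

Hence the ring $(\varinjlim_\Phi A\otimes_R\mathbb K^\circ)^\wedge$ used in [BM] is $\mathcal B_{S_A}$, naturally in $A$. Moreover
$$\operatorname{Hom}_k(S_A,S)=\operatorname{Hom}_\delta(A,W(S)).\tag{2}$$
For the completed infinite jet algebra $A=J^\infty(B)$, the right side is $\operatorname{Hom}_R(B,W(S))$. Thus $P^\infty=P\circ L$.

Here a δ-morphism $f$ acts by $Lf(a)=f(\nabla a)$, where $\nabla a\in J^nX(W(S))$ is the canonical lift of $a$. We abbreviate this to $f(a)$. The same formula defines $Lf$ and $P^\infty(f)=P(Lf)$ when $f$ is defined only on an open subset of $J^nX$.

**Fibres.** Let $A$ be the quotient of a jet algebra by $(f,\delta f,\delta^2f,\dots)$. By (2), $\operatorname{Spec}S_A$ is the zero fibre of $Lf$. The spaces $P^\sharp(E)$ and $P^Q(X)$ are built in [BM] from such quotients. The functions used are $f=\psi$ and $f=\wp_1-\lambda\wp_0$ respectively, where $\wp=(\wp_0,\wp_1)$. Since $P$ preserves fibre products, both expectations follow.

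**Full faithfulness.** As in [BM], a $\Phi$-equivariant morphism $P(V')\to P(V)$ is one given, over an affine open cover of $V'$, by $\Phi$-equivariant $\mathbb K^\circ$-algebra maps $h:\mathcal B_S\to\mathcal B_{S'}$.

For $s\in S$, let $b$ be the image of $h([s])$ in
$$\mathcal B_{S'}/p=S'[t^{1/p^\infty}]/(t).$$
Then $\Phi(b)=b^p$. Write $b=b_0+\epsilon$ with $b_0\in S'$ and $\epsilon$ nilpotent. For large $m$,
$$\Phi^m(b)=b^{p^m}=b_0^{p^m}=\Phi^m(b_0).$$
Since $\Phi$ is bijective, $b=b_0$. By (1), $h$ comes from a unique map $S\to S'$, namely its reduction. These local maps glue, by uniqueness and the surjectivity of specialization. ∎

### 2.3. Reducing non-equivariant sections

**Lemma 2.1.** *Let $Y$ be smooth, let $h:V\to LY$ be a morphism of perfect schemes, and let $U\to P(LY)$ be étale and nonempty.*

1. *If $P(h)$ has a section over $U$, then $h$ has a section over some ball.*
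2. *Suppose $P(h)$ has a section over a pro-finite-étale $\Gamma$-torsor over $U$. Then there are a ball with function field $F$ and a Galois extension $F'/F$ such that $h$ has a section over $\operatorname{Spec}F'$. The group $\operatorname{Gal}(F'/F)$ is a quotient of a closed subgroup of $\Gamma$.*

*Proof.* After shrinking, $Y$ is affine with étale coordinates and $U$ is affinoid. In case 1 we may also assume that $V$ is affine.

We use [Sch, Proposition 6.4]: a quasi-compact quasi-separated étale map to a cofiltered limit of affinoid perfectoid spaces descends to a finite stage. So $U$ is the pullback of an étale map $U_n\to P(L_nY)$.

Choose $\operatorname{Spa}(C,\mathcal O_C)\to U_n$, with $C$ complete and algebraically closed of residue field $\kappa$. The fibre of $P(LY)\to P(L_nY)$ at this point is
$$\mathbb B=\operatorname{Spa}(\mathcal A[1/p],\mathcal A),\qquad \mathcal A=\mathcal O_C\langle x_j^{1/p^\infty}:j\ge n\rangle.$$
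The map $\mathbb B\to P(LY)$ lifts to $U$. Also, $\mathcal A/\mathfrak m_C\mathcal A$ is the coordinate ring of a ball over $\kappa$.

In case 1, the section and (1) give a point of $V(\mathcal A/p)$. Its reduction modulo $\mathfrak m_C$ is a section over this ball.

In case 2, let $H$ be the completed residue field of the Gauss point of $\mathbb B$. The residue field of $\mathcal O_H$ is the function field $F$ of the ball. The torsor has a point over the completion of a Galois extension $H'/H$ whose group is a closed subgroup of $\Gamma$.

The section then gives a point of $V(\mathcal O_{H'}/p)$, and hence of $V(F')$, where $F'$ is the residue field of $\mathcal O_{H'}$. The extension $F'/F$ is normal, so it is Galois because $F$ is perfect. Its group is a quotient of $\operatorname{Gal}(H'/H)$. ∎

## 3. Linear operators

In this section we work over any $\kappa$. Let $\mathcal D=W(\kappa)[\phi^{\pm1}]$, with $\phi a=\phi(a)\phi$, and let $\mathcal E$ be its $p$-adic completion. These rings act on $\mathbf W(S)=W(S)$ for perfect $\kappa$-algebras $S$. Elements of $\mathcal D^d$ and $\mathcal E^d$ are rows, and points of $\mathbf W^d$ are columns.

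By Euclidean division, $\mathcal D/p$ and $\mathcal D[1/p]$ are left and right principal ideal domains. The ring $\mathcal E$ is noetherian, since it is complete with noetherian associated graded ring. In particular, a one-sided inverse of a square matrix over $\mathcal E$ or $\mathcal E[1/p]$ is two-sided.

We use a standard fact about perfect algebraic groups [Se, §1]. A homomorphism has closed image, and if its kernel is finite, it is a finite étale torsor over that image.

**Lemma 3.1.** $\operatorname{End}(\mathbf W)=\mathcal E$.

*Proof.* An endomorphism $h$ induces an endomorphism of $\mathbf W/p=(\mathbb G_a)_{\rm perf}$. This is given by a unique element of $\kappa[\phi^{\pm1}]$. Lift that element to $e\in\mathcal D$. Since $p:\mathbf W\to p\mathbf W$ is an isomorphism, $h=e+ph'$ for another endomorphism $h'$. Iterating gives an element of $\mathcal E$ that represents $h$. It is unique, because the action is faithful modulo $p$. ∎

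Call $\theta\in M_d(\mathcal E)$ an *isogeny of rank $\rho$* if its reduction $\bar\theta$ has finite kernel on $\kappa^d$, of order $p^\rho$.

**Lemma 3.2.** *An isogeny $\theta:\mathbf W^d\to\mathbf W^d$ of rank $\rho$ is a pro-finite-étale torsor under the constant profinite group $\ker(\theta|W(\kappa)^d)\cong\mathbb Z_p^\rho$. If $\rho=0$, then $\theta\in GL_d(\mathcal E)$.*

*Proof.* Let $\theta_n$ be the induced endomorphism of the connected group $\mathbf W_n^d=\mathbf W^d/p^n$. Filtering by powers of $p$ shows that its kernel is finite. So $\theta_n$ is surjective and is a finite étale torsor.

By the snake lemma, the maps $\ker\theta_{n+1}\to\ker\theta_n$ are onto. In the limit, $\theta$ is a torsor under $\ker\theta=\varprojlim\ker\theta_n$, which is a torsion-free pro-$p$ group. The snake lemma for multiplication by $p$ gives $(\ker\theta)/p=\ker\theta_1$. Hence $\ker\theta\cong\mathbb Z_p^\rho$. The last assertion follows from Lemma 3.1. ∎

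**Lemma 3.3.** *Let $N\subset\mathcal D^d$ be a left submodule. Suppose that $Q=\mathcal D^d/N$ is $p$-torsion-free and that $Q[1/p]$ is finite-dimensional over $W(\kappa)[1/p]$. Then there is an isogeny $\theta$ with rows in $N$ such that $N\subset\mathcal E^d\theta$.*

*Proof.* Elements of $Q$ that are linearly independent modulo $p$ are linearly independent. So $Q/p$ is finite-dimensional. Thus $N/pN$ has finite codimension in $(\mathcal D/p)^d$, and is therefore free of rank $d$. Lift a basis to the rows of $\theta$.

By finite codimension, each coordinate of an element of $\ker\bar\theta$ is killed by a fixed nonzero element of $\kappa[\phi^{\pm1}]$. So $\ker\bar\theta$ is finite. Finally $N=\mathcal D^d\theta+pN$, and iteration gives $N\subset\mathcal E^d\theta$. ∎

**Lemma 3.4.** *Let $D\in M_d(\mathcal D[1/p])$.*

1. *If the rows of $D$ are left linearly independent, then $D=\gamma\theta$ with $\gamma\in GL_d(\mathcal E[1/p])$ and $\theta$ an isogeny.*
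2. *If $D$ is injective on $W(\kappa)^d$, then $D\in GL_d(\mathcal E[1/p])$.*

*Proof.* (1) The quotient of $\mathcal D[1/p]^d$ by the rows of $D$ is a finitely generated torsion module, hence finite-dimensional. Apply Lemma 3.3 to $N=\mathcal D^d\cap\mathcal D[1/p]^dD$. We get $D=\gamma\theta$ and $\theta=\gamma'D$, with $\gamma,\gamma'$ matrices over $\mathcal E[1/p]$. Since $\theta$ is surjective, $\gamma'\gamma=1$.

(2) Suppose the rows are dependent. Over the division ring of fractions of $\mathcal D$, the columns are then right linearly dependent. So $Dw=0$ for a nonzero column $w$ over $\mathcal D$, which contradicts injectivity. Thus (1) applies, and $\theta$ has rank $0$. ∎

## 4. Proof of Theorem A

Here $\mathcal D$ and $\mathcal E$ are taken over $k$, and $\bar G=L_1G$.

### 4.1. Uniformizing $LG$

Fix a basis of $\operatorname{Lie}G$. Since $p>2$, the formula $\iota(y)=\exp_G(py)$ defines a homomorphism $\widehat{\mathbb G}_a^g\to\widehat G$. It identifies $\mathbf W^g$ with the kernel of $LG\to\bar G$.

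Let $\tilde G=\varprojlim_{[p]}\bar G$. This is a connected pro-finite-étale torsor over $\bar G$ under $\mathsf T=T_pG(k)$. Following Drinfeld and Katz [Ka], define
$$\tau:\tilde G\to LG,\qquad \tau((x_n)_{n\ge0})=\lim p^n\tilde x_n,$$
where $\tilde x_n\in LG(S)$ is any lift of $x_n$. The limit exists and is independent of the lifts, because any two lifts differ by an element of $\iota(W(S)^g)$.

The homomorphism $\tau$ lifts $(x_n)\mapsto x_0$. Therefore
$$\tau+\iota:\tilde G\times\mathbf W^g\longrightarrow LG\tag{3}$$
is the base change of $\tilde G\to\bar G$ along $LG\to\bar G$. In particular it is a $\mathsf T$-torsor. Its kernel is $\{(t,-q(t))\}$, where $q=\iota^{-1}\tau:\mathsf T\to R^g$.

Put
$$\Lambda=R^g\cap q(\mathsf T)[1/p].$$
This is a finite free $\mathbb Z_p$-module, being the unit ball of a finite-dimensional normed $\mathbb Q_p$-space.

Reduction embeds $T_pG(R)$ in $\mathsf T$, because $\iota(R^g)$ is torsion-free. Clearly $q$ kills the image. Conversely, if $\tau((x_n))=0$, then the points $\tau((x_{n+i})_i)$, for $n\geq0$, form an element of $T_pG(R)$ lifting $(x_n)$. Thus $\ker q=T_pG(R)$, and
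$$\operatorname{rank}\Lambda=r.$$
In particular, $r=0$ means $T_pG(R)=T_pG(k)$. This is equivalent to the splitting of the connected–étale sequence.

Let $M=\operatorname{Hom}(LG,\mathbf W)$. Define the *symbol* of $\chi\in M$ by $s(\chi)=\chi\circ\iota\in\mathcal E^g$. Every $\chi$ kills $\tau(\tilde G)$, since $\tilde G(S)$ is $p$-divisible and $W(S)$ is $p$-adically separated. Descent along (3) therefore gives
$$s:M\xrightarrow{\ \sim\ }\{v\in\mathcal E^g:v\Lambda=0\}.\tag{4}$$

### 4.2. Characters of finite order

Let $\mathcal X_n=\operatorname{Hom}(J^nG,\widehat{\mathbb G}_a)$ and $\mathcal X=\bigcup\mathcal X_n$. The main step is to show that $\mathcal X$ generates $M$.

Let $\operatorname{Spec}B\subset G$ be an affine open with étale coordinates $T$, and let $\operatorname{Spec}S$ be its perfect Greenberg transform. By [BM, Remark 3.12] and §2.2,
$$J^n(B)=\widehat B[T',\dots,T^{(n)}]^\wedge\subset J^\infty(B)\subset W(S).$$
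These inclusions remain injective modulo $p$. So each subring is closed, and it contains an element of $W(S)$ as soon as it contains $p$ times that element. Applying the inclusions also to $G\times G$, we see that $\mathcal X_n$ consists exactly of those $\chi\in M$ that lie locally in $J^n(B)$.

**Lemma 4.1.** *Suppose $\chi\in M$ lies locally in $J^\infty(B)$. Then $\chi\in\mathcal X_n$ if and only if $s(\chi)$ lies in $R[\phi]^g$ and has degree at most $n$.*

*Proof.* Let $\omega$ be the column of invariant forms dual to our basis of $\operatorname{Lie}G$. Following Buium [Bu2], put $\omega_i=p^{-i}\phi^{i*}\omega$. These forms are translation invariant. The identity
$$p^{-1}\phi^*dh=d(\delta h)+h^{p-1}dh$$
shows that $(\omega_0,\dots,\omega_n)$ and $(dT,\dots,dT^{(n)})$ differ by an invertible block triangular matrix.

Hence $d\chi=\sum_{i\ge0}h_i\omega_i$ for unique rows of functions $h_i$ tending to zero $p$-adically. Since $\chi$ is additive, the $h_i$ are invariant under translation by $G(R)=LG(k)$. These points are dense in the reduced scheme $LG$, so $h_i\in R^g$.

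Now $\chi\in\mathcal X_n$ if and only if $\partial\chi/\partial T^{(j)}=0$ for all $j>n$, because $\widehat B$ is torsion-free. This is equivalent to $h_i=0$ for all $i>n$. On the other hand $\iota^*\omega=p\,dy$, so
$$d(\chi\circ\iota)=\sum_i p^{1-i}h_i\,d(\phi^iy).$$
Since $\chi(0)=0$, the vanishing of the $h_i$ for $i>n$ is equivalent to the stated condition on the symbol. ∎

**Lemma 4.2.** $\operatorname{rank}_R\mathcal X_n\ge(n-1)g$.

*Proof.* This is Buium's count [Bu1]; see also [BoS, Pa]. Let $Z=\ker(J^nG\to\widehat G)$. Choose coordinates $T$ vanishing at the origin, and let $\ell(T)$ be the formal logarithm. For $1\le i\le n$, the entries of $\phi^i(\ell(T))|_{T=0}$ are homomorphisms $Z\to\widehat{\mathbb G}_a$. They converge because $\phi^i(T)|_{T=0}$ is divisible by $p$. Their linear terms are $p^iT^{(i)}$, so these $ng$ homomorphisms are independent.

The obstruction to extending them to $J^nG$ lies in $\operatorname{Ext}^1(\widehat G,\widehat{\mathbb G}_a)$. Extensions by $\widehat{\mathbb G}_a$ split uniquely over a torus. So this module embeds in $H^1(A,\mathcal O_A)$, where $A$ is the abelian quotient of $G$. Its rank is therefore at most $g$. ∎

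**Proposition 4.3.** *There is $\Psi\in\mathcal X^g$ such that $\theta=\Psi\circ\iota$ is an isogeny with kernel exactly $\Lambda$.*

*Proof.* Put $N=\bigcup_m\phi^{-m}s(\mathcal X)$. By Lemma 4.1, this is a left submodule of $\mathcal D^g$. Let $Q=\mathcal D^g/N$.

If the symbol of $\psi\in\mathcal X_n$ is divisible by $p$, then $\psi\in pM$ by (4), and hence $\psi\in p\mathcal X_n$. Thus $Q$ is $p$-torsion-free.

By Lemmas 4.1 and 4.2, the polynomial rows of degree at most $n$ span a subspace of $Q[1/p]$ of dimension at most $2g$. Any finite subset of $Q[1/p]$ is carried into such a subspace by a power of $\phi$. So $\dim_KQ[1/p]\le2g$.

Let $\theta$ be the isogeny given by Lemma 3.3. After multiplying by a power of $\phi$, we have $\theta=\Psi\circ\iota$ with $\Psi\in\mathcal X^g$. Then $\Lambda\subset\ker\theta$, and
$$(\ker\theta)[1/p]=\{y\in K^g:Ny=0\}=\operatorname{Hom}_{K,\phi}(Q[1/p],K).$$
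By the Dieudonné–Manin classification of isocrystals, the last space is the $\mathbb Q_p$-dual of $Q[1/p]^{\phi=1}$.

Suppose $\Lambda\ne\ker\theta$. Both are saturated in $R^g$, so their ranks differ. Hence some nonzero $\phi$-fixed element of $Q$ annihilates $\Lambda$. Lift it to $v\in\mathcal D^g$ and multiply by a large power of $\phi$. We obtain
$$v\in R[\phi]^g,\qquad v\notin N,\qquad v\Lambda=0,\qquad(\phi-1)v\in s(\mathcal X).$$
By (4), $v=s(\chi)$ for some $\chi\in M$, and $\phi\chi-\chi\in\mathcal X$. It follows that $\phi^j\chi-\chi\in\mathcal X$ for all $j\geq0$.

Locally, $\chi$ lies in $W(S)$, which is the completion of $\bigcup_j\phi^{-j}J^\infty(B)$. So for each $m$ there is $j$ with $\phi^j\chi\in J^\infty(B)+p^mW(S)$. Hence $\chi\in J^\infty(B)+p^mW(S)$ for every $m$. As $J^\infty(B)$ is closed, $\chi\in J^\infty(B)$.

Lemma 4.1 now gives $\chi\in\mathcal X$. This contradicts $v\notin N$. ∎

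### 4.3. The five assertions

**(1)** Take $\Psi$ as in Proposition 4.3. By Lemmas 3.1 and 3.2, every row in $\mathcal E^g$ that kills $\Lambda$ equals $e\theta$ for a unique $e\in\mathcal E^g$. By (4), $\Psi$ is a basis of $M$. Any $g$ generators of $\mathcal X$ therefore generate $M\cong\mathcal E^g$, and so form a basis.

For $\mathbb G_m$, the character $p^{-1}\log(\phi(x)/x^p)$ has symbol $\phi-p\in\mathcal E^\times$. So it is a basis of $M$.

For an elliptic curve without a Frobenius lift, the character $\psi$ of [BM, (5.1)] generates $\mathcal X_2$ over $R$ and has the monic symbol $\phi^2+\lambda_1\phi+p\lambda_0$. Given $\chi\in\mathcal X$, Euclidean division gives $e\in R[\phi]$ such that $s(\chi-e\psi)$ has degree at most $1$. By Lemma 4.1, $\chi-e\psi\in\mathcal X_1\subset R\psi$. Comparing degrees gives $\chi=e\psi$. Thus $\psi$ generates $\mathcal X$.

Two fundamental systems differ by an element of $GL_g(\mathcal E)$. It therefore suffices to prove the remaining assertions for the system of Proposition 4.3.

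**(2)** If $r=0$, then $\theta$ is invertible. So
$$\sigma(z)=\iota(\theta^{-1}z)=\exp_G(p\,\theta^{-1}z)$$
is a section of $\Psi:LG\to\mathbf W^g$, and $P(\sigma)$ is a cocharacter.

By Theorem D, any other equivariant section differs from $\sigma$ by a scheme morphism $\mathbf W^g\to\ker\Psi\cong\bar G$. This morphism factors through the perfection of a finite-dimensional affine space. It is constant, since every map from $\mathbb A^1$ to a semi-abelian variety is constant. This proves uniqueness.

**(3)** The map $P(\theta)$ is a $\Lambda$-torsor, and $P(\iota)$ is a section over it. This proves sharpness.

Now suppose there is a section over a $\Gamma$-torsor over $U$. Lemma 2.1(2) gives a field $F=\kappa(x_j^{1/p^\infty}:j\ge n)$, a Galois extension $F'/F$, and a point $u\in LG(F')$ with
$$\Psi(u)=b+\sum_{j\ge n}p^j[x_j],\qquad b\in W(\kappa)^g.$$
Let $\kappa_m$ be the algebraic closure of $\kappa(x_j:n\le j<m)$ in $\bar F$. These fields exhaust $\bar F$. Since $G_k$ is of finite type, the reduction $\bar u$ lies in $G(\kappa_m)$ for some $m\ge n$. Write
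$$\Psi(u)=b'+p^mz,\qquad b'\in W(\kappa_m)^g,\qquad z=\sum_{j\ge m}p^{j-m}[x_j].$$
Then $z$ is the generic point of $\mathbf W^g_{\kappa_m}$, whose function field is $F\kappa_m$.

As $\theta$ is surjective on $W(\kappa_m)^g$, we can choose a lift $u_0\in LG(\kappa_m)$ of $\bar u$ with $\Psi(u_0)=b'$. Then $u-u_0=\iota(y)$, where $y\in W(F'\kappa_m)^g$ and $\theta y=p^mz$.

Choose $y'\in W(\bar F)^g$ with $\theta y'=z$. We have $y-p^my'\in\Lambda\subset R^g$. Since $F'\kappa_m$ is perfect, it follows that $y'\in W(F'\kappa_m)^g$.

The source of $\theta$ is geometrically irreducible. So its fibre at $z$ is the spectrum of a Galois extension of $F\kappa_m$ with group $\Lambda$. The point $y'$ embeds this extension in $F'\kappa_m$. Hence $\Lambda\cong\mathbb Z_p^r$ is a quotient of
$$\operatorname{Gal}(F'\kappa_m/F\kappa_m)\subset\operatorname{Gal}(F'/F),$$
and therefore of a closed subgroup of $\Gamma$. Taking $\Gamma=1$ gives the non-existence statement.

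**(4)** Let $G^\sharp=\ker\Psi\subset LG$. By Theorem D, $P^\sharp(G)=P(G^\sharp)$. By part (1), $G^\sharp$ is the common kernel of all homomorphisms $LG\to\mathbf W$. So it is functorial, and it contains all torsion points.

By the uniformization (3), $G^\sharp=(\tilde G\times\Lambda)/\mathsf T$. This is a $\Lambda$-torsor over $\bar G$. Since $\tilde G$ is connected, its component group is the finite group $\Lambda/q(\mathsf T)$. This is the torsion subgroup of
$$R^g/q(\mathsf T)=G(R)/\tau(\tilde G(k)).$$
As $\tau(\tilde G(k))$ is $p$-divisible, the map $G(R)[p^\infty]\to\Lambda/q(\mathsf T)$ is onto and has divisible kernel.

**(5)** Multiplication by $p$ maps $\ker(LG\to L_1G)=\iota(\mathbf W^g)$ isomorphically onto $\ker(LG\to L_2G)=\iota(p\mathbf W^g)$. So $[p]:LG\to LG$ is the base change of an induced homomorphism $L_1G\to L_2G$. The kernel of that homomorphism on $k$-points is $G(R)[p]$.

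If this kernel is zero, the homomorphism is a closed immersion, and so is $P^\infty([p])$. Otherwise $P^\infty([p])$ is not injective on points. ∎

## 5. Nonlinear δ-morphisms

### 5.1. Linearization

Choose étale coordinates on $X$ and $Y$, and call those on $X$ $T$. For local computations, shrink $\mathcal U$ to an affine open that maps into both charts.

For $a\in LX(S)$ and $y\in pW(S)^d$, let $a+y$ be the unique point congruent to $a$ modulo $p$ with coordinates $T(a)+y$. We use the same notation on $Y$. Write
$$df=\sum_{i=0}^nA_i\,d(\phi^iT),\qquad A_i\in M_d(\mathcal O(\mathcal U)[1/p]),$$
and define
$$D_a=D_af=\sum_iA_i(\nabla a)\phi^i.$$
A change of coordinates multiplies $D_a$ on each side by an invertible matrix. So rigidity does not depend on the coordinates.

Call an operator *integral* if its coefficients lie in $W(S)$. There is a constant $c>n$, independent of $S$ and $a$, such that $p^cD_a$ is integral and
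$$f(a+y)\equiv f(a)+D_ay \pmod{p^{2j-c}},\qquad D_{a+y}\equiv D_a\pmod{p^{j-c}}\tag{5}$$
for all $j\ge c$ and $y\in p^jW(S)^d$.

Indeed, the étale coordinates $T,\delta T,\dots,\delta^nT$ on $\mathcal U$ are fixed polynomials over $\mathbb Z[1/p]$ in $T,\phi T,\dots,\phi^nT$. So (5) follows from the first-order Taylor formula, applied to these polynomials and to functions on $\mathcal U$.

**Proposition 5.1.** *Suppose $Lf$ has a section $\sigma$ over a ball $\mathbf B$. If $b\in\mathbf B(\kappa)$ is a geometric generic point, then $a=\sigma(b)$ is rigid.*

*Proof.* Let $\mathbf B$ be the fibre over a point of $L_lY(\kappa_0)$, with $\kappa_0\subset\kappa$.

*Step 1: the rows of $D_a$ are independent.* Suppose $vD_a=0$ for a row $v\in\mathcal D^d\setminus p\mathcal D^d$.

For large $j$, let $\kappa'\subset\kappa$ be the algebraic closure of the field generated over $\kappa_0$ by $a\bmod p^j$. Its transcendence degree over $\kappa_0$ is at most $dj$. Choose $a'\in\Omega(\kappa')$ congruent to $a$ modulo $p^j$, and write $a=a'+p^jy$. Put $\Delta=p^cD_{a'}$. By (5),
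$$b\equiv f(a')+p^{j-c}\Delta y\pmod{p^{2j-c}},\qquad v\Delta\equiv0\pmod{p^j}.$$

The map $v:\mathbf W_j^d\to\mathbf W_j$ is onto, because $v$ is nonzero modulo $p$. So the image of $\Delta$ in $\mathbf W_j^d$ has dimension at most $(d-1)j$. This image is defined over $\kappa'$.

It follows that $b\bmod p^{2j-c}$ generates a field of transcendence degree at most $dj+(d-1)j$ over $\kappa_0$. But $b$ is generic in $\mathbf B$, so this degree equals $d(2j-c-l)$. This is a contradiction for large $j$.

*Step 2: $D_a$ is injective.* By Lemma 3.4, $D_a=\gamma\theta$ with $\gamma$ invertible and $\theta$ an isogeny. Choose $m\ge c$ such that $p^{m-c-1}\gamma^{-1}$ is integral. For $j\ge m$, (5) gives
$$\gamma^{-1}\bigl(f(a+p^jw)-b\bigr)\equiv p^j\theta w\pmod{p^{j+1}}.\tag{6}$$

Let $S=\kappa[x^{1/p^\infty}]$, where $x$ is a $d$-tuple of variables. Put $z=b+p^\mu\gamma[x]$. The map $\sigma\bmod p^m$ depends on only finitely many digits. So for large $\mu$ we have $z\in\mathbf B(S)$ and $\sigma(z)\equiv a\pmod{p^m}$.

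Since $z\neq b$, we can write $\sigma(z)=a+p^jw$, where $j\ge m$ and the reduction $\bar w\in S^d$ is nonzero. Setting $x=0$ shows that $\bar w(0)=0$. Now (6) reads
$$p^\mu[x]\equiv p^j\theta w\pmod{p^{j+1}}.$$

We have $\bar\theta\bar w\neq0$. Otherwise $\bar w$ would map the connected reduced scheme $\operatorname{Spec}S$ into the finite group $\ker\bar\theta$, and so would equal $\bar w(0)=0$.

Hence $j=\mu$ and $\bar\theta\bar w=x$. So $\bar w$ is a section of the connected finite étale cover $\bar\theta:\mathbb A^d_{\rm perf}\to\mathbb A^d_{\rm perf}$. This cover therefore has degree one. Thus $\theta$ has rank zero, and $D_a$ is injective. ∎

### 5.2. Proof of Theorem B

**(c) ⇒ (d).** Combine Lemma 2.1(1) with Proposition 5.1.

**(b) ⇒ (a).** After shrinking, the étale scheme is pulled back from a nonempty étale $U_l\to L_lY$. Choose a geometric point of $U_l$ above a generic point of $L_lY$. Then $Lf$ has a section over the corresponding ball, and the generic point of this ball maps to a generic point of $LY$. Apply Proposition 5.1.

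**(a) ⇒ (b) and (c).** We use Newton's method in families. Over a field, this is the idea behind Hensel's lemma for the Witt Frobenius; compare [BMS].

Let $a\in\Omega(\kappa)$ be as in (a). By Lemma 3.4, $D_a$ is invertible. Choose $e\geq0$ with $p^eD_a^{-1}$ integral, and put $\nu=2e+c+1$.

Truncate the expansions of $a$ and $D_a^{-1}$ at a high power of $p$. This gives a subring $S_0\subset\kappa$ that is the perfection of a finitely generated $k$-algebra, a point $a_0\in\Omega(S_0)$, and a matrix $\eta$ over $p^{-e}W(S_0)[\phi^{\pm1}]$. They satisfy
$$D_{a_0}\eta\equiv1\pmod p,\qquad f(a_0)\equiv f(a)\pmod{p^\nu}.$$

The map $\operatorname{Spec}S_0\to L_\nu Y$ defined by $f(a_0)$ hits a generic point. The residue field there is perfect, so a closed point of the generic fibre is finite and separable over it. Spreading out, we get a map $U_\nu\to\operatorname{Spec}S_0$ over $L_\nu Y$, where $U_\nu$ is a finite étale cover of a nonempty affine open of $L_\nu Y$.

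Put $\operatorname{Spec}S=U_\nu\times_{L_\nu Y}LY$, and let $z\in LY(S)$ be the tautological point. Then $z\equiv f(a_0)\pmod{p^\nu}$. Define
$$a_{i+1}=a_i+\eta\,(z-f(a_i)).$$

Suppose that $a_i\equiv a_0\pmod{p^{\nu-e}}$ and that $z-f(a_i)$ is divisible by $p^j$, with $j\ge\nu$. Then the correction is divisible by $p^{j-e}$. By (5), $D_{a_i}\equiv D_{a_0}\pmod{p^{e+1}}$, so $D_{a_i}\eta\equiv1\pmod p$. Since $2(j-e)-c\ge j+1$, (5) also gives
$$f(a_{i+1})\equiv z\pmod{p^{j+1}}.$$
So the $a_i$ converge to a point $a_\infty\in\Omega(S)$ with $f(a_\infty)=z$. This proves (b).

As $\operatorname{Spec}S$ is finite étale over an open subset of $LY$, applying $P$ proves (c). ∎

### 5.3. Proof of Corollary C

Let $X$ be the $j$-line with $0$, $1728$ and the supersingular locus removed, as in [BM, §8]. Let $T$ be the étale coordinate used there, and put $B_i=\mathcal O(J^iX)$. By [BM, Lemma 8.1 and the proof of Theorem 8.7], the δ-period map has the form
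$$\wp=(uf^\flat,\ \phi f^\flat),$$
where
$$f^\flat\in\alpha\,\delta T+B_0+pB_1,\qquad \alpha\in B_0^\times,\qquad u\in B_0^\times+pB_1+p^2B_2.$$
So $\tilde\wp$ is defined on the open set where $f^\flat$ is a unit. In the affine coordinate on $\mathbb P^1$, it is given by $\lambda=\phi(f^\flat)/(uf^\flat)$.

Let $a$ be a geometric point of the domain. For any function $h$ we have
$$D_a(\delta h)=(p^{-1}\phi-h(a)^{p-1})D_ah.$$
It follows that $p^iD_ah$ is integral for $h\in B_i$. Hence $D_au$ is integral, and $pD_af^\flat\equiv\alpha(a)\phi\pmod p$.

Logarithmic differentiation gives
$$\lambda(a)^{-1}D_a\lambda=(\phi-1)\,f^\flat(a)^{-1}D_af^\flat-u(a)^{-1}D_au.$$
Therefore
$$p\,\lambda(a)^{-1}D_a\lambda\equiv(\phi-1)\,\beta\,\phi\pmod p,\qquad\beta=\alpha(a)/f^\flat(a)\in W(\kappa)^\times.$$
The left side is thus an isogeny of rank one. By Lemma 3.2, the kernel of $D_a\lambda$ on $W(\kappa)$ is isomorphic to $\mathbb Z_p$. So no geometric point is rigid, and Theorem B excludes every étale-local section. ∎

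## References

[BhS] B. Bhatt, P. Scholze, *Prisms and prismatic cohomology*, Ann. of Math. 196 (2022), 1135–1275.

[BM] A. Buium, L. E. Miller, *Perfectoid spaces arising from arithmetic jet spaces*, arXiv:1911.00113. Numbering refers to the arXiv version.

[BMS] L. Bélair, A. Macintyre, T. Scanlon, *Model theory of the Frobenius on the Witt vectors*, Amer. J. Math. 129 (2007).

[BoS] J. Borger, A. Saha, *Isocrystals associated to arithmetic jet spaces of abelian schemes*, arXiv:1712.09346.

[Bu1] A. Buium, *Differential characters of abelian varieties over $p$-adic fields*, Invent. Math. 122 (1995), 309–340.

[Bu2] A. Buium, *Arithmetic Differential Equations*, Math. Surveys and Monographs, AMS, 2005.

[GPS] L. Gurney, S. Pandit, A. Saha, *Delta characters and filtered isocrystals*, arXiv:2609.28365.

[Gr] M. Greenberg, *Schemata over local rings*, Ann. of Math. 73 (1961), 624–648.

[Ka] N. Katz, *Serre–Tate local moduli*, Lecture Notes in Math. 868 (1981), 138–202.

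[MS] R. K. Mishra, A. Saha, *Delta characters and ranks of minimal subisocrystals of abelian schemes*, arXiv:2610.33948.

[Pa] S. Pandit, *Delta characters and crystalline cohomology of abelian schemes*, arXiv:2605.00713.

[PS] S. Pandit, A. Saha, *Delta characters and crystalline cohomology*, arXiv:2302.08792.

[Sch] P. Scholze, *Étale cohomology of diamonds*, arXiv:1709.07343.

[Se] J.-P. Serre, *Groupes proalgébriques*, Publ. Math. IHÉS 7 (1960).
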